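\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\cp}{\operatorname{cap}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Existence of minimizers under noncompact domain perturbations:
necessary and sufficient conditions, with application to Hardy's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the quotient $\int_\Omega|\nabla u|^p/\int_\Omega V|u|^p$,
$1<p<\infty$, with a nonnegative weight $V$. For $p=2$, Pinchover and
Tintarev proved that a relatively compact enlargement of $\Omega$ which
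lowers the infimum creates a minimizer. We characterize, in terms of
capacity, the sets $S$ such that every enlargement supported in $S$ has
this property. For the Hardy potential, the condition is that the capacity
density of $S$ tends to zero at the origin and at infinity. We also give a
necessary and sufficient condition for a fixed $\Omega$, which is valid
exactly when $p$ does not exceed the dimension.
\end{abstract}

\section{Introduction}
Fix $N\ge2$, $1<p<\infty$, a domain $X\subset\R^N$, and a weight
$0\le V\in L^q_{loc}(X)$, $V\not\equiv0$, where $1\le q<\infty$ and $q>N/p$. Put
\[
E(u)=\int_X|\nabla u|^p,\qquad M(u)=\int_XV|u|^p,\qquad \|u\|^p=E(u)+M(u).
\]
Let $W$ be the completion of $C_0^\infty(X)$ in this norm. For an open set
$\Omega\subset X$, let $W(\Omega)$ be the closure of $C_0^\infty(\Omega)$ in
$W$, and set
\begin{equation}\label{mu}
\mu_\Omega=\inf_{u\in W(\Omega),\,M(u)>0}\frac{E(u)}{M(u)},\qquad
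\mu_\Omega^\infty=\sup_K\mu_{\Omega\setminus K},
\end{equation}
with $\inf\emptyset=\infty$. The letter $K$ always denotes a compact subset
of $X$. If $\mu_X>0$, then $W(\Omega)$ is the usual space
$\mathcal D^{1,p}(\Omega)$, but we do not assume this. A sequence of sets
\emph{escapes} if each $K$ meets only finitely many of them.

Pinchover and Tintarev \cite[Theorem 1.2]{PT} proved that if $p=2$,
$\mu_X>0$, $B\Subset X$ is open, $\Omega\cup B$ is connected and
$\mu_{\Omega\cup B}<\mu_\Omega$, then $\mu_{\Omega\cup B}$ is uniquely
attained. They showed by an example that $B\Subset X$ cannot simply be
omitted. Their theorem belongs to the `gap phenomenon': the inequality
$\mu_\Omega<\mu_\Omega^\infty$ yields a minimizer. This principle is known
for all $p$ and in great generality \cite{MMP,Te,Sm,DP,H,BBP}, and it extends
their theorem to $p\ne2$, still with $B\Subset X$. For distance weights on
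$C^{1,\gamma}$ domains with compact boundary, the gap is also necessary
\cite{DPD}. For $V=1$, the number $\mu^\infty_\Omega$ is the bottom of the
essential spectrum, even when $p\neq2$ \cite{BBF}. For noncompact
perturbations, the closest result known to us is due to Lenz and Stollmann
\cite{LS}: for a spatially locally compact Dirichlet form, removing a closed
set of finite capacity preserves the essential spectrum. Our aim is to
replace such sufficient conditions on the perturbation by an exact one.

For a compact set $F\subset X$, let $h_F$ be the element of least norm in
$\{u\in W: u\ge1 \text{ quasi-everywhere on }F\}$, and let
$\Cp F=\|h_F\|^p$. For any $Y\subset X$, put
\[
\theta(Y)=\sup\left\{\frac{M(h_F)}{\Cp F}\;:\;F\subset Y\text{ compact},\ \Cp F>0\right\},
\]
with $\sup\emptyset=0$. We call a set $S\subset X$ \emph{negligible} if
\begin{equation}\label{negl}
\inf_K\theta(S\setminus K)=0 .
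\end{equation}
This resembles Maz'ya's compactness criterion \cite{M}, except that the
weight is tested on the potential of $F$ rather than on $F$. The main result
of the paper is the following.

\begin{theorem}\label{main}
For every set $S\subset X$, the following assertions are equivalent.
\begin{enumerate}
\item[(a)] $S$ is negligible.
\item[(b)] $\mu_{\Omega'}^\infty=\mu_\Omega^\infty$ for all open sets
$\Omega\subset\Omega'\subset X$ with $\Omega'\setminus\Omega\subset S$.
\item[(c)] $\mu_{\Omega'}$ is attained for all domains
$\Omega\subset\Omega'\subset X$ with $\Omega'\setminus\Omega\subset S$ and
$\mu_{\Omega'}<\mu_\Omega$.
\end{enumerate}
The minimizer in (c) is unique up to a constant factor.
\end{theorem}

If $S$ is open, the sets $\Omega'$ in question are the unions $\Omega\cup B$
with $B\subset S$ open. Every $S\Subset X$ is negligible, so the theorem
contains the result of \cite{PT} quoted above.

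For weights of Hardy type, condition (\ref{negl}) is local. Let $\cp(F,G)$
be the usual condenser $p$-capacity. A \emph{gauge} is a positive
$1$-Lipschitz function $d$ on $X$ with $d\le\dist(\cdot,\partial X)$.

\begin{theorem}\label{explicit}
Suppose that $C^{-1}d^{-p}\le V\le Cd^{-p}$ for a gauge $d$. Then $S$ is
negligible if and only if
\[
\kappa_S(x):=d(x)^{p-N}\sup_F\,\cp\big(F,B(x,d(x)/2)\big)\longrightarrow0
\]
as $x$ leaves the compact subsets of $X$. Here $F$ runs over the compact
subsets of $S\cap\overline B(x,d(x)/4)$. In particular, if $p>N$, then $S$ is
negligible if and only if $S\Subset X$.
\end{theorem}

This covers $V=|x|^{-p}$ on $\R^N\setminus\{0\}$, the weight
$V=\dist(x,\partial X)^{-p}$, and $V=1$ on $\R^N$. In the last case, with
$p=2$, the condition is strictly weaker than finiteness of capacity.

Theorem \ref{main} fixes the support of the perturbation and lets $\Omega$
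vary. If $\Omega$ is fixed as well, we have a converse to the gap phenomenon.

\begin{theorem}\label{fixed}
Let $p\le N$, and let $\Omega\subset\Omega_1\subset X$ be domains. Then
$\mu_{\Omega'}$ is attained for every domain $\Omega'$ with
$\Omega\subset\Omega'\subset\Omega_1$ and $\mu_{\Omega'}<\mu_\Omega$ if and
only if $\mu^\infty_{\Omega_1}\ge\mu_\Omega$. For every $p>N$, the `only if'
part is false in general.
\end{theorem}

\begin{example}
Let $p=2$, $N\ge3$, $X=\R^N\setminus\{0\}$ and $V=|x|^{-2}$. Let
$\mathrm C\varsubsetneq X$ be a Lipschitz cone, and take
$x_0\in\partial\mathrm C$ with $|x_0|=1$. Set
\[
B=\bigcup_{k\in\mathbb Z}B(2^kx_0,2^k\eps_k),\qquad 0<\eps_k<1/8 .
\]
By \cite[Example 1.5]{PT}, adding one of these balls already lowers
$\mu_{\mathrm C}$. By Theorem \ref{explicit}, $B$ is negligible exactly when
$\eps_k\to0$ as $|k|\to\infty$. Thus $\mu_{\mathrm C\cup B}$ is uniquely
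attained in this case, however slow the convergence is. If $\eps_k$ is
constant, there is no minimizer: uniqueness would force $u(2x)=cu(x)$, which
is incompatible with $0<M(u)<\infty$.
\end{example}

The main difficulty is the necessity of (\ref{negl}), which rests on the
following lemma.

\begin{lemma}\label{key}
If $S$ is not negligible, then there are numbers $0\le\lambda<\lambda'$ and
escaping sequences of open sets $U_j\Subset X$ and compact sets
$F_j\subset S$ such that
\[
\mu_{U_j}\le\lambda,\qquad \mu_{U_j\setminus F_j}\ge\lambda' .
\]
Moreover, $F_j\subset T_j^N$ for a closed nowhere dense set $T_j\subset\R$.
\end{lemma}

For $p\le N$, we first find by duality a potential whose principal
eigenvalue is sensitive to $F_j$. We then imitate this potential by small
holes, as in Cioranescu--Murat \cite{CM} and Dal Maso--Mosco \cite{DM}. For
$p>N$ such holes are not available, and we rescale by means of an
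Otelbaev-type length \cite{MO}.

\section{Existence of minimizers under negligible domain perturbations}
In this section we prove the implications (a)$\Rightarrow$(b)$\Rightarrow$(c)
of Theorem \ref{main}. Write
\[
\langle Au,v\rangle=\int_X\big(|\nabla u|^{p-2}\nabla u\cdot\nabla v+V|u|^{p-2}uv\big).
\]
We use the following standard facts; see \cite{HKM,M}.

\begin{enumerate}
\item[(P1)] $W$ is separable and uniformly convex. It embeds in
$W^{1,p}_{loc}(X)$, and compactly in $L^p_{loc}(X)$ and $L^p_{loc}(X,V)$. For
open $G\Subset X$ we have $W(G)=W_0^{1,p}(G)$, and $\mu_G$ is attained if it
is finite. The constant $\mu_\Omega$ is the infimum of the constants of the
components of $\Omega$, and it is continuous along increasing unions.
\item[(P2)] For quasicontinuous representatives, $u\in W(\Omega)$ if and only
if $u\in W$ and $u=0$ quasi-everywhere (q.e.) on $X\setminus\Omega$. If
$\Omega$ is smooth, `a.e.' suffices. A convergent sequence in $W$ has a
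subsequence that converges q.e. Points have zero capacity exactly when
$p\le N$.
\item[(P3)] $0\le h_F\le1$, $h_F=1$ q.e.\ on $F$,
$\langle Ah_F,v\rangle\ge0$ for $v\ge0$, and $\langle Ah_F,v\rangle=0$ for
$v\in W(X\setminus F)$. Also, $\Cp F$ is the infimum of $\|\phi\|^p$ over
nonnegative $\phi\in C_0^\infty(X)$ with $\phi\ge1$ on $F$.
\item[(P4)] A nonzero nonnegative weak supersolution of $-\Delta_p$ in a
domain is locally bounded away from zero. This applies to $|u|$ if $u$ is a
minimizer of (\ref{mu}) in a domain.
\item[(P5)] There is a function $\omega$ with $\omega(0+)=0$ such that, if
$h$ has least norm in a convex subset of $W$ and $y$ belongs to this subset,
then $\|y\|\le(1+\eps)\|h\|$ implies $\|y-h\|\le\omega(\eps)\|h\|$.
\item[(P6)] If $u,v\in W(\Omega)$, then $w=(|u|^p+|v|^p)^{1/p}\in W(\Omega)$
and $|\nabla w|^p\le|\nabla u|^p+|\nabla v|^p$. Where $u,v>0$, equality
requires $\nabla u/u=\nabla v/v$ (see \cite{BK}).
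\end{enumerate}

The next two lemmas use familiar compactness arguments.

\begin{lemma}\label{minty}
Let $u_j\rightharpoonup u$ in $W$, let $f_j$ be bounded in $L^{p'}(X,V)$, and
let $G\subset X$ be open. Suppose that on each open $G'\Subset G$ we have
$-\Delta_pu_j=Vf_j$ for large $j$. Then $\nabla u_j\to\nabla u$ in
$L^p_{loc}(G)$.
\end{lemma}
\begin{proof}
Test the equation with $\phi(u_j-u)$, where $0\le\phi\in C_0^\infty(G)$. By (P1),
\[
\int\phi\,(|\nabla u_j|^{p-2}\nabla u_j-|\nabla u|^{p-2}\nabla u)\cdot\nabla(u_j-u)\to0 .
\]
The usual monotonicity inequalities give the claim.
\end{proof}

\begin{lemma}\label{alt}
Let $O\subset O_j\subset X$ be open, with $\mu_{O_j}\to\lambda<\infty$.
Suppose that all weak cluster points of bounded sequences $v_j\in W(O_j)$ lie
in $W(O)$. Then at least one of the following holds.
\begin{enumerate}
\item[($\alpha$)] $\mu_O=\lambda$, and $\mu_O$ is attained.
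\item[($\beta$)] Along a subsequence, there are $u_j\in W(O_j)$ with
$M(u_j)=1$, $E(u_j)\to\lambda$ and $u_j\rightharpoonup0$, and
$\limsup\mu_{O_j\setminus K}\le\lambda$ for every $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose open sets $G_j\Subset O_j$ with $\mu_{G_j}\to\lambda$, such that each
compact subset of $O$ lies in $G_j$ for large $j$. Let $u_j\ge0$ be a
minimizer for $G_j$ with $M(u_j)=1$. Along a subsequence,
$u_j\rightharpoonup u\in W(O)$. By Lemma \ref{minty},
$-\Delta_pu=\lambda Vu^{p-1}$ in $O$, so $E(u)=\lambda M(u)$. Since
$\mu_O\ge\lambda$, we get ($\alpha$) if $u\ne0$.

If $u=0$, take $\chi\in C_0^\infty(X;[0,1])$ equal to $1$ near $K$. Then
$(1-\chi)u_j\in W(O_j\setminus K)$. By (P1), $M((1-\chi)u_j)\to1$ and
$E((1-\chi)u_j)\le\lambda+o(1)$. This gives ($\beta$).
\end{proof}

\begin{corollary}\label{gap}
(i) If $\Omega$ is a domain and $\mu_\Omega<\mu_\Omega^\infty$, then
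$\mu_\Omega$ is attained. In any domain, a minimizer is unique up to a
constant factor.

(ii) Let $O_j\supset O$ be decreasing open sets, with
$O_1\setminus O\Subset X$ and $\bigcap_jW(O_j)=W(O)$. Then
$\mu_{O_j}\to\mu_O$.
\end{corollary}
\begin{proof}
For (i), take $O_j=O=\Omega$ in Lemma \ref{alt}. Minimizers have constant
sign by (P4), and two positive ones are proportional by (P6). In (ii), we may
assume that $\lambda=\lim\mu_{O_j}$ is finite. In case ($\beta$), the choice
$K\supset O_1\setminus O$ gives
$\lambda\ge\mu_{O\setminus K}\ge\mu_O\ge\lambda$.
\end{proof}

We shall need the classical logarithmic Caccioppoli estimate in the
following form.

\begin{lemma}\label{loghardy}
Let $0\le h\in W$ satisfy $\langle Ah,v\rangle\ge0$ for all $0\le v\in W$. Then
\[
\int_{\{h>0\}}|u|^p\,\frac{|\nabla h|^p}{h^p}\le C_p\|u\|^p\qquad\text{for all }u\in W .
\]
\end{lemma}
\begin{proof}
For $u\in C_0^\infty(X)$ and $\tau>0$, take $v=|u|^p(h+\tau)^{1-p}$. The
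integral $I=\int|u|^p|\nabla h|^p(h+\tau)^{-p}$ then satisfies
$(p-1)I\le pI^{1/p'}E(u)^{1/p}+M(u)$. Apply Young's inequality, and then
Fatou's lemma, first as $\tau\to0$ and then to pass to $u\in W$.
\end{proof}

For $L\ge1$, put $\ell(t)=(1+L^{-1}\log t)^+$ on $(0,1]$ and $\ell(0)=0$.
Note that $\ell(t)\le e^Lt$ and $|\nabla\ell(h)|\le L^{-1}|\nabla h|/h$.

\begin{lemma}\label{cut}
Let $u\ge0$ be Lipschitz with compact support in $X$, let $F\subset X$ be
compact, and let $L\ge1$. There is $v\in W(X\setminus F)$ with $0\le v\le u$ and
\[
E(v)^{1/p}\le E(u)^{1/p}+CL^{-1}\|u\|,\qquad M(u-v)\le C_L\,\theta(F)\|u\|^p .
\]
Here $C$ depends only on $p$, and $C_L$ only on $p$ and $L$.
\end{lemma}
\begin{proof}
For $k\in\mathbb Z$, put $t_k=e^{kL}$ and
$u_k=u\,(1-|L^{-1}\log u-k|)^+$, with $u_k=0$ where $u=0$. Then
$\sum u_k=u$, at most two terms are nonzero at any point, $u_k\le t_{k+1}$, and
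\[
\sum|\nabla u_k|\le(1+2/L)|\nabla u|,\qquad \sum\|u_k\|^p\le C\|u\|^p .
\]
Let $F_k=F\cap\{u\ge t_{k-1}\}$, $\zeta_k=\ell(h_{F_k})$ and
$v=\sum u_k(1-\zeta_k)$. Each term lies in $W(X\setminus F)$. By Lemma
\ref{loghardy},
\[
\int\Big(\sum u_k|\nabla\zeta_k|\Big)^p\le2^{p-1}\sum\int u_k^p|\nabla\zeta_k|^p\le CL^{-p}\|u\|^p .
\]
Hence the partial sums are bounded in $W$, so $v\in W(X\setminus F)$, and the
first estimate holds. Next,
\[
M(u-v)\le2^{p-1}e^{pL}\sum t_{k+1}^pM(h_{F_k})\le C_L\theta(F)\sum t_k^p\Cp F_k .
\]
As in Maz'ya's capacitary inequality, test $\Cp F_k$ with
$w_k=\min\{1,(u-t_{k-2})^+/(t_{k-1}-t_{k-2})\}$. The gradients of the $w_k$
live on disjoint sets, and $\sum t_k^pw_k^p\le C_Lu^p$. Thus
$\sum t_k^p\Cp F_k\le C_L\|u\|^p$.
\end{proof}

\begin{proof}[Proof of (a)$\Rightarrow$(b)$\Rightarrow$(c) in Theorem \ref{main}]
Assume (a). Clearly $\mu^\infty_{\Omega'}\le\mu_\Omega^\infty$. Let
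$\mu^\infty_{\Omega'}<\lambda<\infty$. For each $K$, there is a Lipschitz
function $u\ge0$ with compact support in $\Omega'\setminus K$ such that
$M(u)=1$ and $E(u)<\lambda$. The set $F=\supp u\setminus\Omega$ is a compact
subset of $S\setminus K$. By (P2), the function $v$ of Lemma \ref{cut}
belongs to $W(\Omega\setminus K)$. Let $K$ increase to $X$, so that
$\theta(S\setminus K)\to0$. We obtain
\[
(\mu_\Omega^\infty)^{1/p}\le\lambda^{1/p}+CL^{-1}(1+\lambda)^{1/p}.
\]
Letting $L\to\infty$ gives (b).

If (b) holds and $\mu_{\Omega'}<\mu_\Omega$, then
$\mu_{\Omega'}<\mu_\Omega^\infty=\mu^\infty_{\Omega'}$, and Corollary
\ref{gap}(i) applies.
\end{proof}

\section{Proof of Lemma \ref{key}}
Since $S$ is not negligible, there are $\delta>0$ and escaping compact sets
$F_j\subset S$ such that
\begin{equation}\label{hj}
h_j:=h_{F_j}/\|h_{F_j}\|\quad\text{satisfies}\quad M(h_j)\ge\delta .
\end{equation}
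We pass to subsequences whenever necessary.

\subsection*{The case $p\le N$}
The following lemma is a version of the construction in \cite{CM}. For a
potential $m\ge0$, let $\mu_G(m)$ be the infimum of
$(E(u)+\int m|u|^p)/M(u)$ over $W(G)$.

\begin{lemma}\label{holes}
Let $p\le N$, and let $m\ge0$ be continuous with compact support in $\R^N$.
There are compact sets $H_\eps$ such that
$\mu_{G\setminus H_\eps}\to\mu_G(m)$ as $\eps\to0$, for every open
$G\Subset X$.
\end{lemma}
\begin{proof}
Tile $\R^N$ by cubes $Q$ of side $\eps$ and centre $x_Q$. If $m(x_Q)>0$,
define $r_Q$ by
\[
\cp\big(\overline B(x_Q,r_Q),B(x_Q,\eps/2)\big)=m(x_Q)\eps^N ,
\]
which is possible because $p\le N$. Let $H_\eps$ be the union of the balls
$\overline B(x_Q,r_Q)$. Let $1-w_\eps$ be the sum of the corresponding
condenser potentials, so that $\int_Q|\nabla w_\eps|^p=m(x_Q)\eps^N$.

Fix $0<\sigma<1/2$, and let $Z$ be the union of the balls
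$B_Q=B(x_Q,\sigma\eps)$. By scaling, $r_Q<\sigma\eps$ for small $\eps$. The
flux of $w_\eps$ through concentric spheres is constant, so
$|\nabla w_\eps|^{p-1}\le C_\sigma\eps$ outside $Z$. Hence
$\nabla w_\eps\to0$ and $w_\eps\to1$ uniformly there. Also,
$|Z\cap G|\le C\sigma^N$.

For $\phi\in C_0^\infty(G)$, we have $\phi w_\eps\in W(G\setminus H_\eps)$.
Splitting the energy between $Z$ and its complement gives
\[
\limsup E(\phi w_\eps)\le E(\phi)+\Big(\Big(\int m|\phi|^p\Big)^{1/p}+C_\phi\sigma^{N/p}\Big)^p .
\]
Since $\sigma$ is arbitrary, $w_\eps\to1$ in measure,
$M(\phi w_\eps)\to M(\phi)$, and
$\limsup\mu_{G\setminus H_\eps}\le\mu_G(m)$.

Conversely, let $v_\eps\in W(G\setminus H_\eps)$ with $M(v_\eps)=1$ and
$v_\eps\rightharpoonup v$. Then $v\in W(G)$ and $M(v)=1$. Let $a_Q$ be the
mean of $v_\eps$ on $\partial B_Q$. Spherical averaging does not increase the
energy, so the first of the following inequalities holds. The second is the
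trace form of Poincar\'e's inequality:
\[
\int_{B_Q}|\nabla v_\eps|^p\ge m(x_Q)\eps^N|a_Q|^p,\qquad
\int_Q|v_\eps-a_Q|^p\le C_\sigma\eps^p\int_Q|\nabla v_\eps|^p .
\]
Thus $\liminf\int_Z|\nabla v_\eps|^p\ge\int m|v|^p$. For a bounded vector
field $\Psi$ supported in $G$, H\"older's inequality gives
\[
\|\Psi\|_{L^{p'}}\liminf\|\nabla v_\eps\|_{L^p(G\setminus Z)}
\ge\int\nabla v\cdot\Psi-C_\Psi\sigma^{N/p'} .
\]
Let $\sigma\to0$ and optimize in $\Psi$. We obtain
$\liminf E(v_\eps)\ge E(v)+\int m|v|^p$, which gives the lower bound.
\end{proof}

\noindent\textbf{Step 1: thinning the sets $F_j$.} Let $F=F_j$. By (P3),
$\nu=Ah_F$ is a nonnegative measure on $F$, with $\nu(F)=\Cp F$. Only
countably many hyperplanes $\{x_i=t\}$ have positive $\nu$-measure. So for
each $\eps>0$ there is a closed nowhere dense set $T\subset\R$ such that
$F'=F\cap T^N$ satisfies $\nu(F')\ge(1-\eps)\nu(F)$. If
$0\le\phi\in C_0^\infty(X)$ and $\phi\ge1$ on $F'$, then
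\[
(1-\eps)\|h_F\|^p\le\langle Ah_F,\phi\rangle\le\|h_F\|^{p-1}\|\phi\| .
\]
Hence $\|h_{F'}\|\ge(1-\eps)\|h_F\|$. Since $h_F$ is admissible for $F'$,
(P5) shows that $\|h_F-h_{F'}\|/\|h_F\|$ is small with $\eps$. After halving
$\delta$, we may therefore assume that $F_j\subset T_j^N$.

\medskip\noindent\textbf{Step 2: an auxiliary problem.} Let $g_j$ be the
minimizer in $W$ of
\[
J_j(v)=\|v\|^p-p\int Vh_j^{p-1}v .
\]
Then $g_j\ge0$ and $Ag_j=Vh_j^{p-1}$. Testing with $g_j$ and with $h_j$ gives
\begin{equation}\label{gj}
\delta\le\|g_j\|^{p-1}\le1 .
\end{equation}
By Lemma \ref{minty}, a weak cluster point $h$ of $(h_j)$ solves $Ah=0$ in
$X$. Hence $h_j\rightharpoonup0$. The same argument then gives
$g_j\rightharpoonup0$ and $\nabla g_j\to0$ in $L^p_{loc}(X)$. Thus
$\chi g_j\to0$ in $W$ for all $\chi\in C_0^\infty(X)$. By a diagonal argument,
there are Lipschitz functions $u_j\ge0$ with escaping compact supports such
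that $\|u_j-g_j\|\to0$.

\medskip\noindent\textbf{Claim:} there is $c>0$ such that, for large $j$,
\begin{equation}\label{claim}
J_j(v)\ge J_j(u_j)+2c\qquad\text{for all }v\in W(X\setminus F_j).
\end{equation}
Otherwise, along a subsequence, there are $v_j\in W(X\setminus F_j)$ with
$J_j(v_j)-J_j(g_j)\to0$. They are bounded, and uniform convexity gives
$\|v_j-g_j\|\to0$. Fix $\tau>0$ and $L\ge1$, and put
\[
\varphi(s)=\min\{1,(L^{-1}\log(\tau/s))^+\},\quad \varphi(0)=1,\qquad
z_j=h_j\,\varphi(g_j/h_j).
\]
The function $(a,b)\mapsto b\varphi(a/b)$, extended by zero for $b=0$, is
Lipschitz on the closed quadrant. So $z_j\in W$ and $0\le z_j\le h_j$, and
\[
|\nabla z_j|\le(1+L^{-1})|\nabla h_j|+L^{-1}h_j|\nabla g_j|/g_j .
\]
Lemma \ref{loghardy}, applied to the supersolution $g_j$, gives
$\|z_j\|\le1+C/L$.

At each point, either $z_j=h_j$ or $g_j>\tau e^{-L}h_j$. Since $v_j=0$ q.e.\
on $F_j$, it follows that
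\[
z_j+\tau^{-1}e^L|g_j-v_j|\ge h_j\qquad\text{q.e.\ on }F_j .
\]
By the minimality of $h_j$ and (P5),
$\limsup\|z_j-h_j\|\le\omega(2C/L)$. Now $z_j=0$ where $g_j\ge\tau h_j$, and so
\[
\|g_j\|^p=\int Vh_j^{p-1}g_j\le\tau+\|z_j-h_j\|^{p-1}.
\]
For small $\tau$ and large $L$ this contradicts (\ref{gj}). The Claim follows.

\medskip\noindent\textbf{Step 3: duality.} Since $M(h_j)\le1$, Young's
inequality gives $R=R(c,p)$ such that
\[
p\int Vh_j^{p-1}(u_j-|v|)\le c+R\int V(u_j^p-|v|^p)^+ .
\]
Fix a large $j$, and define on $L^1(X,V)$ the functional
\[
P(f)=\inf_{v\in W(X\setminus F_j)}\Big\{\|v\|^p+R\int V(f-|v|^p)^+\Big\}.
\]
By (\ref{claim}) applied to $|v|$, we have $P(u_j^p)\ge\|u_j\|^p+c$. The
functional $P$ is positively homogeneous, it is subadditive by (P6), and
$0\le P(f)\le R\int Vf^+$. The Hahn--Banach theorem gives a linear functional
that is dominated by $P$ and equals $P$ at $u_j^p$. It has the form
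$f\mapsto\int Vaf$ with $0\le a\le R$. Therefore
\[
\int Va|v|^p\le\|v\|^p\quad\text{on }W(X\setminus F_j),\qquad
\int Vau_j^p\ge\|u_j\|^p+c .
\]
Put $m_j=(R-a)V\ge0$, and choose escaping open sets $G_j\Subset X$ containing
$\supp u_j$. Since $0<M(u_j)\le2$, we obtain
\[
\mu_{G_j\setminus F_j}(m_j)\ge R-1,\qquad \mu_{G_j}(m_j)\le R-1-c/2 .
\]

On $W(G_j)$ we have
$|\int(m-m_j)|v|^p|\le C_j\|m-m_j\|_{L^q(G_j)}E(v)$. So we may replace $m_j$
by a continuous compactly supported $m\ge0$, with an arbitrarily small loss in
these two bounds. Apply Lemma \ref{holes} to $G_j$ and to $G_j\setminus F_j$.
For small $\eps$, the set $U_j=G_j\setminus H_\eps$ has the required
properties, with $\lambda=R-1-c/3$ and $\lambda'=R-1-c/6$. \qed

\subsection*{The case $p>N$}
For any gauge $d$, let $\varrho$ be the path distance for the metric
$|dx|/d(x)$. The function $\log d$ is $1$-Lipschitz for $\varrho$. Hence
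bounded $\varrho$-neighbourhoods of compact sets are relatively compact in $X$.
A maximal disjoint family of balls $B(y_i,d(y_i)/20)$ gives a Whitney cover:
the balls $B(y_i,d(y_i)/4)$ cover $X$, and the balls $B(y_i,d(y_i)/2)$ have
bounded overlap.

Here we use the gauge
\[
d(x)=\sup\Big\{r>0:\ B(x,r)\subset X,\ \ r^{p-N}\int_{B(x,r)}V\le1\Big\}.
\]

\noindent\textbf{Step 1: a Hardy inequality.} We show that
\begin{equation}\label{otel}
\int_X|u|^pd^{-p}\le C\|u\|^p\qquad\text{for all }u\in W .
\end{equation}
Let $0\ne u\in C_0^\infty(X)$ and
$Y=\{x\in\supp u:d(x)<\dist(x,\partial X)\}$. For $z\in Y$, the ball
$B_z=B(z,d(z))$ satisfies $\int_{B_z}V=d(z)^{N-p}$. Morrey's inequality thus gives
\[
|u(z)|^pd(z)^{N-p}\le C\int_{B_z}(|\nabla u|^p+V|u|^p).
\]
Select disjoint balls $B_z$ one at a time, each with radius at most twice the
infimum of the radii still available. The process stops at a finite set
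$Z\subset Y$ of centres, with $\dist(y,Z)\le3d(y)$ for all $y\in Y$. The function
\[
w=\sum_{z\in Z}u(z)\big(1-2|x-z|/d(z)\big)^+
\]
satisfies $E(w)+\int|w|^pd^{-p}\le C\|u\|^p$, and $u-w$ vanishes on $Z$.

For $p>N$, Hardy's inequality $\int|v|^p\dist(\cdot,\partial G)^{-p}\le
C_{N,p}\int|\nabla v|^p$ holds on $W_0^{1,p}(G)$ for every open
$G\varsubsetneq\R^N$ \cite{L}. Apply it to $u-w$ in $G=X\setminus Z$. Since
$\dist(\cdot,\partial G)\le3d$ on $\supp u$, we obtain (\ref{otel}).

\medskip\noindent\textbf{Step 2: locating the weight.} Let
$\varrho_j=\varrho(\cdot,F_j)$ and $\eta=(1-\varrho_j/L)^+$. Then
$|\nabla\eta|\le1/(Ld)$. By the minimality of $h_j$ and (\ref{otel}),
\[
1\le\|\eta h_j\|^p\le\big(E(h_j)^{1/p}+C/L\big)^p+M(h_j)-\int_{\{\varrho_j\ge L\}}Vh_j^p .
\]
So we can fix $L$ such that $\int_{\{\varrho_j<L\}}Vh_j^p\ge\delta/2$ for all
$j$. For the balls $b_i=B(y_i,d(y_i)/4)$ of the Whitney cover, Morrey's
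inequality and (\ref{otel}) give
\[
\sum_id(y_i)^{N-p}\sup_{b_i}h_j^p\le C\int_X(|\nabla h_j|^p+h_j^pd^{-p})\le C .
\]
Consequently, one of the balls that meet $\{\varrho_j<L\}$, say
$B(z_j,r_j/4)$ with $r_j=d(z_j)$, satisfies
\begin{equation}\label{mass}
\int_{B(z_j,r_j/4)}V\ge c\,r_j^{N-p},
\end{equation}
where $c>0$ does not depend on $j$. Join $z_j$ to a point $x_j\in F_j$ by a
curve $\gamma_j$ of $\varrho$-length at most $L+1$. On this curve,
$e^{-L-1}\le d/r_j\le e^{L+1}$.

\medskip\noindent\textbf{Step 3: rescaling.} The curves
$(\gamma_j-z_j)/r_j$ have bounded lengths. We may assume that they converge
uniformly to a curve $\gamma$ from $0$ to a point $\xi$. Put
\[
U=B(0,1/3)\cup\{\dist(\cdot,\gamma)<e^{-L-1}/4\},\qquad U_j=z_j+r_jU .
\]
For large $j$, the set $U_j$ lies within $\varrho$-distance $L+2$ of $x_j$.
Hence $U_j\Subset X$, the sets $U_j$ escape, and $d$ is comparable to $r_j$ on
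$U_j$. By the definition of $d$, $\int_{U_j}V\le Cr_j^{N-p}$. So we may assume
that the measures $r_j^pV(z_j+r_jx)1_U\,dx$ converge weakly on $\overline U$ to
a measure $\nu$. By (\ref{mass}), $\nu(U)>0$.

Let $\lambda_0$ be the minimum of $\int_U|\nabla u|^p/\int|u|^pd\nu$ on
$W_0^{1,p}(U)$. Then $\limsup\mu_{U_j}\le\lambda_0$. Suppose that
$\liminf\mu_{U_j\setminus\{x_j\}}\le\lambda_0$. The compact embedding of
$W_0^{1,p}(U)$ in $C(\overline U)$ then yields a nonnegative minimizer for
$\lambda_0$ that vanishes at $\xi\in U$. This contradicts (P4). The lemma
follows, with $\{x_j\}$ in place of $F_j$. \qed

\section{Nonexistence of minimizers under noncompact domain perturbations}
We now complete the proof of Theorem \ref{main} and prove Theorem
\ref{fixed}. Given $\mu_*,\beta>0$ and a ball $B_0\Subset X$, let $\Lambda_O$
be the constant (\ref{mu}) of an open set $O$ for the weight
\[
V_*=\mu_*V+\beta1_{B_0}.
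\]
This weight defines the same space $W$, and the results of Section 2 apply to it.

\begin{lemma}\label{union}
Let $O_n\supset B_0$ be increasing domains with $\Lambda_{O_n}>1$ and
$\lim\mu_{O_n}\le\mu_*$. Then $\Omega'=\bigcup O_n$ satisfies
$\mu_{\Omega'}=\mu_*$, and this value is not attained.
\end{lemma}
\begin{proof}
On $W(\Omega')$ we have $E(u)\ge\mu_*M(u)+\beta\int_{B_0}|u|^p$. Hence
$\mu_{\Omega'}=\mu_*$, and a minimizer would vanish on $B_0$, contrary to (P4).
\end{proof}

\begin{proof}[Proof of (c)$\Rightarrow$(a) in Theorem \ref{main}]
Suppose that $S$ is not negligible. Take $U_j$, $F_j$, $\lambda$, $\lambda'$
from Lemma \ref{key}, and fix $\lambda<\mu_*<\mu^*<\lambda'$.

The monotone function $t\mapsto\mu_{U_j\cap\{x_1<t\}}$, with values in
$(0,\infty]$, is left continuous by (P1). It is right continuous by (P2) and
Corollary \ref{gap}(ii). So it takes the value $\mu_*+1/(2j)$. Passing to a
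component and then to a smooth subdomain, we find smooth domains
$D_j\Subset U_j$ with
\[
\mu_*<\mu_{D_j}<\mu_*+1/j,\qquad\mu_{D_j\setminus F_j}\ge\lambda' .
\]
Take $\beta=1$ and a ball $B_0$ with $\int_{B_0}V>0$, so small that
$\Lambda_{B_0}>1$ and $\mu_{B_0}>\mu^*$. After discarding finitely many
indices, the set $F=\bigcup F_j$ misses $B_0$. It is closed in $X$.

Starting from $O_0=B_0$, we construct increasing smooth domains
$O_n\Subset X$ such that
\begin{equation}\label{ind}
\Lambda_{O_n}>1,\qquad\mu_{O_n\setminus F}>\mu^* .
\end{equation}
Given $O_n$, choose $j>n$ with $\overline{D_j}\cap\overline{O_n}=\emptyset$.
The smooth open set $O=O_n\cup D_j$ satisfies (\ref{ind}). Join its two
components by a polygonal path $\gamma\subset X$. Let $G_k\Subset X$ be
decreasing smooth domains with intersection $\overline O\cup\gamma$. A function
that belongs to all the spaces $W(G_k)$ vanishes a.e.\ outside $O$. So (P2) gives
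\[
\bigcap_kW(G_k)=W(O),\qquad\bigcap_kW(G_k\setminus F)=W(O\setminus F).
\]
By Corollary \ref{gap}(ii), $O_{n+1}=G_k$ satisfies (\ref{ind}) for large $k$.
Moreover, $\mu_{O_{n+1}}\le\mu_{D_j}<\mu_*+1/(n+1)$.

Put $\Omega'=\bigcup O_n$ and $\Omega=\Omega'\setminus F$. Then
$\Omega'\setminus\Omega\subset S$ and $\mu^*\le\mu_\Omega<\infty$. By Lemma
\ref{union}, $\mu_{\Omega'}=\mu_*$ is not attained.

It remains to check that $\Omega$ is connected. Locally, $F$ lies in a product
$T^N$ with $T\subset\R$ closed and nowhere dense. For an open cube $Q$ with
sides parallel to the axes, $Q\setminus T^N$ is the union of the slices
$Q\cap\{x_i=t\}$, $t\notin T$. It is dense in $Q$, and it is connected because
$N\ge2$. Thus $F$ is nowhere dense and does not separate locally, so $\Omega$
is a domain. Hence (c) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
The `if' part follows for all $p$ from Corollary \ref{gap}(i), since
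$\mu^\infty_{\Omega'}\ge\mu^\infty_{\Omega_1}$.

Let $p\le N$ and $\mu^\infty_{\Omega_1}<\mu_*<\mu_\Omega$. Take a ball
$B_0\Subset\Omega$, and $\beta$ so small that $\Lambda_\Omega>1$. By Lemma
\ref{union} and induction, it suffices to prove the following statement.
\emph{If $O$ is a domain with $\Omega\subset O\subset\Omega_1$ and
$\Lambda_O>1$, and if $\eps>0$, then there is a domain $\widetilde O$ with
$O\subset\widetilde O\subset\Omega_1$, $\Lambda_{\widetilde O}>1$ and
$\mu_{\widetilde O}<\mu_*+\eps$.}

Choose escaping open sets $G_j\Subset\Omega_1$ with $\mu_{G_j}<\mu_*$, so that
$\Lambda_{G_j}<1$. Choose numbers $1<t_j<\Lambda_O$ with $t_j\to1$. For each
$j$, enumerate the balls in $G_j$ with rational centre and radius. Starting
from $O$, adjoin these balls in turn, rejecting a ball if it would bring
$\Lambda$ below $t_j$. The resulting open set $O_j$ satisfies
$\Lambda_{O_j}\ge t_j$, so there is a point $x\in G_j\setminus O_j$. Every
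listed ball $b\ni x$ was rejected, and hence $\Lambda_{O_j\cup b}<t_j$. Let $b$
shrink to $x$. Since points have zero capacity, (P2) and Corollary
\ref{gap}(ii) give $\Lambda_{O_j}=t_j$.

The sets $O_j\setminus O$ escape. So if $v$ is a weak cluster point of
$v_j\in W(O_j)$, then $\chi v\in W(O)$ for all $\chi\in C_0^\infty(X)$, and
therefore $v\in W(O)$. Lemma \ref{alt} thus applies with the weight $V_*$. Case
($\alpha$) is excluded because $\Lambda_O>1$. In case ($\beta$),
$\int_{B_0}|u_j|^p\to0$, so $E(u_j)/M(u_j)\to\mu_*$. Hence some $O'=O_j$ has a
component $D$ with $\mu_D<\mu_*+\eps$.

It remains to connect $D$ to $O$. Join them by a polygonal path
$\gamma\subset\Omega_1$, and take a vector $e$ parallel to none of its edges.
For small $s_0$, the paths $\gamma_s=\gamma+se$, $0<s<s_0$, still join $O$ to
$D$ in $\Omega_1$, and any two of them meet in a finite set. Let $W_s$ consist
of the functions in $W$ that vanish q.e.\ outside $O'\cup\gamma_s$.

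We claim that $W_s=W(O')$ for some $s$. If not, choose
$w_s\in W_s\setminus W(O')$ for each $s$. By separability, some $w_s$ is a
limit of functions $w_{s_i}$ with $s_i\ne s$. Each $w_{s_i}$ vanishes q.e.\ on
$\gamma_s\setminus O'$, and hence so does $w_s$. Thus $w_s\in W(O')$, a
contradiction.

For such an $s$, Corollary \ref{gap}(ii) gives $\Lambda_{O'\cup\Gamma}>1$ for a
sufficiently thin neighbourhood $\Gamma\Subset\Omega_1$ of $\gamma_s$. The
component of $O'\cup\Gamma$ that contains $O$ is the required domain
$\widetilde O$.

\medskip
Finally, let $p>N$, and take the cylinder
$X=\Omega_1=\R\times\{|x'|<1\}$. Let $0\le V_0\in C_0^\infty(X)$ be nonzero and
supported in $\{|x_1|<1\}$. Let $\lambda_0$ and $\lambda_1$ be the constants of
$X$ and of $X\setminus\{0\}$ for the weight $V_0$. Both are positive by
Poincar\'e's inequality, and both are attained by Corollary \ref{gap}(i). So
$\lambda_0<\lambda_1$ by (P4). Choose $c_j\downarrow1$ with
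$1<c_j<\lambda_1/\lambda_0$, and $\phi_j\in C_0^\infty(X)$ with
\[
E(\phi_j)<\lambda_0c_j\int V_0|\phi_j|^p .
\]
Take $R_j\uparrow\infty$, with $R_1$ large and
$\supp\phi_j\subset\{|x_1|<R_j\}$. Take points $a_j$ on the axis such that the
slabs $\Sigma_j=a_j+X\cap\{|x_1|<R_j\}$ are disjoint. Set
\[
V=\sum_jc_jV_0(\cdot-a_j),\qquad\Omega=X\setminus\{a_1,a_2,\dots\}.
\]
Let $0\le\eta_j\le1$ be cutoffs that vanish outside $\Sigma_j$, equal $1$ on
$\supp V_0(\cdot-a_j)$, and satisfy $|\nabla\eta_j|\le C/R_j$. Poincar\'e's
inequality in $X$ gives $\sum_{j\ge n}E(\eta_ju)\le(1+C/R_n)^pE(u)$. It follows that
\[
\mu_\Omega\ge\frac{\lambda_1}{c_1(1+C/R_1)^p}>\lambda_0,\qquad\mu_X^\infty\ge\lambda_0 .
\]
The translates of $\phi_j$ show that $\mu_{\Sigma_j}<\lambda_0$. Hence
$\mu_X^\infty=\lambda_0<\mu_\Omega$. However, every domain $\Omega'$ with
$\Omega\varsubsetneq\Omega'\subset X$ contains some $\Sigma_j$. So
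$\mu_{\Omega'}<\lambda_0\le\mu^\infty_{\Omega'}$, and $\mu_{\Omega'}$ is attained.
\end{proof}

\section{Proof of Theorem \ref{explicit}}
Let $F\subset\overline B(x,r/4)$ be compact, where $r=d(x)$. Since $V$ is
comparable to $r^{-p}$ on $B(x,r/2)$, a cutoff and Poincar\'e's inequality show
that $\Cp F$ is comparable to $\cp(F,B(x,r/2))$.

Let $\eta\in C_0^\infty(B(x,2r/5))$ equal $1$ on $B(x,r/3)$, with
$0\le\eta\le1$ and $|\nabla\eta|\le C/r$. The function $h_F$ solves $Ah_F=0$
off $F$, so Caccioppoli's inequality gives
$\int_{\supp\nabla\eta}|\nabla h_F|^p\le CM(h_F)$. By (P3) and H\"older's inequality,
\[
\Cp F=\langle Ah_F,\eta\rangle\le CM(h_F)^{1/p'}r^{(N-p)/p}.
\]
Equivalently, $r^{p-N}\Cp F\le C(M(h_F)/\Cp F)^{p-1}$. Thus
$\kappa_S(x)\le C\theta(S\cap\overline B(x,r/4))^{p-1}$, which proves the
necessity of the condition.

For sufficiency, take the Whitney cover of Section 3 for the gauge $d$. Put
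$r_i=d(y_i)$ and $B_i=B(y_i,r_i/2)$. Let $\eta_i\in C_0^\infty(B_i;[0,1])$ equal
$1$ on $\overline B(y_i,r_i/4)$, with $|\nabla\eta_i|\le C/r_i$. Fix $\kappa>0$,
and choose $K$ so that $\kappa_S(y_i)\le\kappa$ whenever $B_i\not\subset K$. For
a compact set $F\subset S\setminus K$, put
\[
u=h_F,\qquad F_i=F\cap\overline B(y_i,r_i/4),\qquad
\zeta=\max_i\eta_i\,\ell(h_{F_i}).
\]
Only finitely many $F_i$ are nonempty, and $\zeta=1$ q.e.\ on $F$. The set
$Y_i=B_i\cap\{h_{F_i}>e^{-L}\}$ has measure
\[
|Y_i|\le Ce^{pL}r_i^pM(h_{F_i})\le Ce^{pL}\kappa\,r_i^N .
\]
The H\"older and Sobolev inequalities on $B_i$ give, for some
$\alpha=\alpha(N,p)>0$,
\[
r_i^{-p}\int_{Y_i}u^p\le C(e^{pL}\kappa)^\alpha\int_{B_i}(|\nabla u|^p+Vu^p).
\]
By Lemma \ref{loghardy},
$\int u^p\eta_i^p|\nabla\ell(h_{F_i})|^p\le CL^{-p}\|\eta_iu\|^p$. Summing over
$i$, we obtain
\[
\int u^p|\nabla\zeta|^p+M(\zeta u)\le\eps^p\|u\|^p,\qquad
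\eps^p:=C\big(L^{-p}+(e^{pL}\kappa)^\alpha\big).
\]
Since $\zeta u$ is admissible for $F$,
\[
E(u)+M(u)\le\|\zeta u\|^p\le\big(E(u)^{1/p}+\eps\|u\|\big)^p+\eps^p\|u\|^p .
\]
Hence $M(u)\le C\eps\|u\|^p$ if $\eps\le1$, and so
$\theta(S\setminus K)\le C\eps$. Choosing first $L$ large and then $\kappa$
small gives (\ref{negl}).

If $p>N$, then $\kappa_S(x)\ge c(N,p)>0$ for every $x\in S$. This gives the last
assertion. \qed

\end{document}
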